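\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\ro}{\mathfrak{o}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathscr{L}}

\begin{document}
\title{Poisson transversals and Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frejlich and M\u{a}rcu\c{t} proved that a nonempty compact Poisson transversal in a unimodular Poisson manifold is never homologous to zero. In this note we derive their theorem from Cartan's formula alone, with no use of the Schouten bracket, Poisson homology or spinors. We then show that the same argument applies to arbitrary invariant measures, and recover in this way their results on proper symplectic realizations and on closed leaves.
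\end{abstract}
\maketitle
\tableofcontents

\subsection{Introduction}

Poisson transversals are the counterpart in Poisson geometry of symplectic submanifolds. A compact symplectic submanifold cannot bound, since a power of the symplectic form has positive integral over it. A compact Poisson transversal can: the core circles of the Reeb foliation of $\mathbb{S}^3$ are examples. The main theorem of Frejlich and M\u{a}rcu\c{t} \cite[Theorem 1]{FM} says that this does not happen if the Poisson manifold $(M,\pi)$ carries a positive density $\mu$ preserved by the Hamiltonian flows.

As they observe, $\iota_{\pi^q}\mu$ is positive on every Poisson transversal of codimension $2q$, so the whole difficulty is to show that this form is closed. Their proof \cite[Lemma 1]{FM} has two stages. The first obtains $\dd\iota_\pi\mu=0$ from a relation which goes back to \cite{We}. The second reaches the higher powers through the Poisson homology operator $[\iota_\pi,\dd]$ and the identity
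\[[[\iota_\pi,\dd],\iota_{\pi^k}]=\iota_{[\pi,\pi^k]}\]
of the Schouten calculus. The other proofs that we know also draw on a general theory. One uses Koszul's theorem that the divergence generates the Schouten bracket \cite{Ko}. Another uses the description of the modular class by pure spinors (\cite{Gu}, \cite[Section 9]{KS}).

Our observation is that the second stage can be dropped. The relation behind the first stage has an analogue for each power of $\pi$, which is pure linear algebra, and its differential is the inductive step (Lemma \ref{lem:closed}). The Jacobi identity enters only as the statement that Hamiltonian vector fields preserve $\pi$. The theorem then follows by the pairing used in \cite{FM} (Theorem \ref{thm:main}). We do not assume $M$ to be compact or orientable, nor $\pi$ to be regular. Section \ref{sec:class} fixes the definitions, and section \ref{sec:unimodular} contains the entire proof.

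The later sections are not needed for Theorem \ref{thm:main}. They show that the induction does not depend on $\mu$ being smooth: a compact Poisson transversal which is homologous to zero avoids the support of every invariant measure (Theorem \ref{thm:measure}). This contains the results of \cite{FM} on proper symplectic realizations, on unimodular Poisson submanifolds and on closed leaves (section \ref{sec:leaves}). The standard facts we use about twisted homology are stated in the Appendix.

\subsection{Poisson transversals and their homology classes}\label{sec:class}

Manifolds are Hausdorff, second countable and without boundary. Let $(M,\pi)$ be a Poisson manifold of dimension $m$, with orientation bundle $\ro_M$. We write $H_f=\pi^\sharp(\dd f)=\iota_{\dd f}\pi$ and $\{f,g\}=H_f(g)$. The Jacobi identity says that $H_f$ is a derivation of the bracket, that is,
\[\Lie_{H_f}\pi=0.\]
Multivectors are inserted in the first slots of a form: $\iota_{v_1\wedge\ldots\wedge v_r}\alpha=\alpha(v_1,\ldots,v_r,\cdot)$.

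An embedded submanifold $X\subset M$ is a \textbf{Poisson transversal} if it is transverse to each symplectic leaf $S$, and $X\cap S$ is symplectic in $S$. The first condition says that $\pi^\sharp$ is injective on the conormal bundle $N^*X$. Since $\pi^\sharp(N^*X)$ is the symplectic orthogonal of $TX\cap TS$ in $TS$, the second says that $\pi^\sharp(N^*X)\cap TX=0$. Together, they say that $\pi$ is non-degenerate on $N^*X$. Hence $X$ has even codimension $2q$, and
\[\pi^q_x\wedge e\neq0\qquad\text{for all } x\in X \text{ and } 0\neq e\in\wedge^{\mathrm{top}}T_xX.\]
(If $X$ has components of several dimensions, each dimension is treated separately.) We coorient $X$, i.e.\ identify $\ro_X$ with $\ro_M|_X$, by matching the orientation of $e$ with that of $\pi^q_x\wedge e$. Since $(\iota_{\pi^q}\lambda)(e)=\lambda(\pi^q\wedge e)$, this convention means that
\begin{equation}\label{eq:positive}
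\iota_{\pi^q}\lambda|_X\ \text{ is a positive density on $X$, for each positive density $\lambda$ on $M$.}
\end{equation}
If $X$ is compact, the coorientation defines its \textbf{homology class} $[X]\in H_{m-2q}(M,\ro_M)$.

\begin{definition}[\cite{FM}]
We say that $(M,\pi)$ has the \textbf{HNPT property} if $[X]\neq0$ whenever $X$ is a nonempty compact Poisson transversal.
\end{definition}

\subsection{Unimodular Poisson manifolds}\label{sec:unimodular}

A density $\mu\in\Omega^m(M,\ro_M)$ is \textbf{invariant} if $\Lie_{H_f}\mu=0$ for all $f\in C^\infty(M)$, and $(M,\pi)$ is \textbf{unimodular} if it has a positive invariant density \cite{We}.

\begin{lemma}\label{lem:closed}
If $\mu$ is an invariant density, then $\mu_k:=\frac{1}{k!}\iota_{\pi^k}\mu$ is closed for all $k\geq0$.
\end{lemma}

\begin{proof}
The form $\mu_0=\mu$ has top degree, so $\dd\mu_0=0$, and $\dd f\wedge\mu=0$ for every function $f$. Contracting the latter with $\pi^{k+1}$, and using $\iota_{\dd f}\pi^{k+1}=(k+1)\,\pi^k\wedge H_f$, we get\footnote{For a covector $\xi$, a form $\alpha$ and an $r$-vector $W$, the definition of the wedge product reads $\iota_W(\xi\wedge\alpha)=\iota_{\iota_\xi W}\alpha+(-1)^r\xi\wedge\iota_W\alpha$.}
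\begin{equation}\label{eq:algebra}
\dd f\wedge\mu_{k+1}=-\iota_{H_f}\mu_k.
\end{equation}
If $\mu_k$ is closed, then applying $\dd$ and Cartan's formula gives
\[\dd f\wedge\dd\mu_{k+1}=\dd\iota_{H_f}\mu_k=\Lie_{H_f}\mu_k=0,\]
because $H_f$ preserves both $\pi$ and $\mu$. As $f$ is arbitrary and $\dd\mu_{k+1}$ has degree less than $m$, it follows that $\dd\mu_{k+1}=0$.
\end{proof}

This yields \cite[Theorem 1]{FM}:

\begin{theorem}\label{thm:main}
If $(M,\pi)$ is unimodular, then $[X]\neq0$ in $H_\bullet(M,\ro_M)$ for every nonempty compact Poisson transversal $X$.
\end{theorem}

\begin{proof}
Let $\mu$ be a positive invariant density, and let $2q=\mathrm{codim}(X)$. The form $\mu_q$ is closed by Lemma \ref{lem:closed}, and $\int_X\mu_q>0$ by (\ref{eq:positive}). By Stokes' theorem, $[X]\neq0$.
\end{proof}

\begin{remark}
The step from $k=0$ to $k=1$ is the known relation $\dd f\wedge\dd\iota_\pi\mu=\Lie_{H_f}\mu$ used in \cite{We,FM}. The identities (\ref{eq:algebra}) are also known: in Dirac geometry they express that $\sum_k\mu_k$ is a pure spinor for the graph of $\pi$ \cite{Gu}. Our contribution is to notice that differentiating them, one at a time, already proves the lemma.
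\end{remark}

\subsection{Invariant measures}\label{sec:measures}

In this section we replace the density by a measure, which may be singular and need not have full support.

\begin{definition}
An \textbf{invariant measure} on $(M,\pi)$ is a positive Borel measure $\nu$, finite on compact sets, such that $\int_M\{f,g\}\,\dd\nu=0$ for all $f,g\in C^\infty_c(M)$.
\end{definition}

A positive invariant density $\mu$ is an example, since $\{f,g\}\mu=\dd\iota_{H_f}(g\mu)$.

Our model is the cycle attached to a transverse invariant measure of a foliation by Plante, Ruelle and Sullivan \cite{Pl,RS,Su}. Currents of this kind are applied to holomorphic Poisson manifolds in \cite{DPPT}. Here the cycles come from the induction of Lemma \ref{lem:closed}, written in dual form:

\begin{lemma}\label{lem:current}
If $\nu$ is an invariant measure, then
\[\int_M(\dd\beta)(\pi^k)\,\dd\nu=0\qquad\text{for all } k\geq 0 \text{ and } \beta\in\Omega^{2k-1}_c(M).\]
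\end{lemma}

\begin{proof}
For $k=0$ we have $\beta=0$. Assume the claim for $k$. By a partition of unity, each $\beta\in\Omega_c^{2k+1}(M)$ is a finite sum of forms $f\dd\gamma$, with $f\in C_c^\infty(M)$ and $\gamma\in\Omega^{2k}_c(M)$. Cartan's formula and $\Lie_{H_f}\pi=0$ give
\[\tfrac{1}{k+1}(\dd f\wedge\dd\gamma)(\pi^{k+1})=(\iota_{H_f}\dd\gamma)(\pi^k)=\{f,\gamma(\pi^k)\}-(\dd\iota_{H_f}\gamma)(\pi^k).\]
The first term on the right has integral zero by invariance, and the second by the inductive hypothesis.
\end{proof}

A measure cannot be restricted to $X$, so we smooth out $X$ instead. We do so by averaging over nearby submanifolds, as in de Rham's regularization of currents \cite{dR}; compare \cite{Su}.

\begin{lemma}\label{lem:smoothing}
Let $X$ be a compact Poisson transversal of codimension $2q$. There is a form $\eta\in\Omega^{2q}_c(M)$ such that:
\begin{enumerate}
\item[(a)] $\eta(\pi^q)$ is non-negative on $M$ and positive on $X$;
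\item[(b)] $\int_M\eta\wedge\alpha=\int_X\alpha$ for every closed $\alpha\in\Omega^{m-2q}(M,\ro_M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any positive density $\lambda$ on $M$. Choose compactly supported vector fields $v_1,\ldots,v_n$ which span $TM$ along $X$. For $t\in\R^n$, let $\phi_t$ be the composition of their flows at times $t_1,\ldots,t_n$. By (\ref{eq:positive}) and the compactness of $X$, there is an open ball $B\subset\R^n$ around $0$ such that
\[F:X\times B\longrightarrow M,\qquad F(x,t)=\phi_t(x),\]
is a submersion, and $(\phi_t^*\iota_{\pi^q}\lambda)|_X$ is positive for all $t\in B$. Choose $\rho\in C_c^\infty(B)$ with $\rho\geq0$, $\rho(0)>0$ and $\int\rho=1$.

Each $\alpha\in\Omega^{m-2q}(M,\ro_M)$ defines a compactly supported density on $X\times B$,
\[\sigma_\alpha:=(\phi_t^*\alpha)|_X\otimes\rho(t)|\dd t|.\]
Integrating it over the fibres of $F$, we obtain a smooth density $F_*\sigma_\alpha$ on $M$, supported in $F(X\times\mathrm{supp}\,\rho)$. The map $\alpha\mapsto F_*\sigma_\alpha$ is $C^\infty(M)$-linear, because $\sigma_{g\alpha}=(g\circ F)\sigma_\alpha$. Hence there is a unique $\eta\in\Omega_c^{2q}(M)$ such that
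\[\eta\wedge\alpha=F_*\sigma_\alpha\qquad\text{for all }\alpha.\]
For $\alpha=\iota_{\pi^q}\lambda$, the left side is $\eta(\pi^q)\lambda$, while $\sigma_\alpha$ is non-negative, and positive along $X\times\{0\}$. This proves (a). If $\alpha$ is closed, then $\int_X\phi_t^*\alpha$ does not depend on $t$, so the total integral of $\sigma_\alpha$ is $\int_X\alpha$. This proves (b).
\end{proof}

Combining the two lemmas, we obtain:

\begin{theorem}\label{thm:measure}
If a compact Poisson transversal $X$ meets the support of an invariant measure $\nu$, then $[X]\neq0$ in $H_\bullet(M,\ro_M)$.
\end{theorem}

\begin{proof}
Take $\eta$ as in Lemma \ref{lem:smoothing}. By (a), $\int_M\eta(\pi^q)\,\dd\nu>0$. If $[X]=0$, then (b) and Poincar\'e duality give $\eta=\dd\beta$ with $\beta$ compactly supported, which contradicts Lemma \ref{lem:current}.
\end{proof}

\subsection{Proper Poisson maps and closed leaves}\label{sec:leaves}

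The results of this section are proved in \cite{FM} by pulling back Poisson transversals and comparing their Poincar\'e duals in adapted tubular neighborhoods. With Theorem \ref{thm:measure}, it is enough to push forward a measure.

\begin{corollary}\label{cor:proper}
Let $\psi:P\to M$ be a proper Poisson map, with $P$ unimodular. Then $[X]\neq0$ for every compact Poisson transversal $X\subset M$ which meets $\psi(P)$.
\end{corollary}

\begin{proof}
Let $\mu$ be a positive invariant density on $P$. The support of the measure $\nu=\psi_*\mu$ contains $\psi(P)$. Since $\psi$ is proper, $\nu$ is finite on compact sets, and for $f,g\in C^\infty_c(M)$ we have
\[\int_M\{f,g\}\,\dd\nu=\int_P\{\psi^*f,\psi^*g\}\,\mu=0.\]
So Theorem \ref{thm:measure} applies.
\end{proof}

This covers surjective proper symplectic realizations and closed, embedded, unimodular Poisson submanifolds \cite[Corollaries 1 and 3]{FM}. It also gives \cite[Theorem 3]{FM}. For that, we replace the splitting theorem argument of \cite[Appendix B]{FM} by the classical Baire argument for orbits of group actions.

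\begin{corollary}\label{cor:leaves}
A compact Poisson transversal which meets a closed symplectic leaf is not homologous to zero. In particular, the HNPT property holds when all leaves are closed.
\end{corollary}

\begin{proof}
A leaf $S$ is unimodular by Liouville's theorem, and its inclusion is a Poisson map. By Corollary \ref{cor:proper}, it suffices to show that the inclusion is proper when $S$ is closed.

Write $S$ as a countable union of sets $K_i$ which are compact in the leaf topology. By Baire's theorem for the closed subset $S\subset M$, there are an index $i$ and an open set $U\subset M$ with $\varnothing\neq U\cap S\subset K_i$. Compositions of compactly supported Hamiltonian flows are diffeomorphisms both of $M$ and of the leaf $S$, and they act transitively on $S$. Thus the translates of $U$ cover $S$. If $C\subset M$ is compact, then finitely many of them cover $C\cap S$. Hence $C\cap S$ is a closed subset of a finite union of translates of $K_i$, and so it is compact in the leaf topology.
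\end{proof}

\subsection*{Appendix: Twisted forms and homology}

We list the facts used above; see \cite[Chapter I]{BT} and \cite{dR}. A local orientation of $M$ identifies forms with values in $\ro_M$ with ordinary forms, and reversing the orientation changes the identification by a sign. Hence $\dd$, contractions and Lie derivatives act on $\Omega^\bullet(M,\ro_M)$, and Cartan's formula $\Lie_v=\dd\iota_v+\iota_v\dd$ holds. Twisted forms of top degree are densities.

A compact manifold $X$ has a fundamental class in $H_{\dim X}(X,\ro_X)$. For a cooriented submanifold $X\subset M$, its image under the identification $\ro_X\simeq\ro_M|_X$ is the class $[X]\in H_{\dim X}(M,\ro_M)$.

\textbf{Stokes' theorem.} Integration of a closed form $\alpha\in\Omega^p(M,\ro_M)$ defines a linear function on $H_p(M,\ro_M)$, whose value on $[X]$ is $\int_X\alpha$. This is the only fact about homology needed for Theorem \ref{thm:main}.

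\textbf{Poincar\'e duality.} Integration of wedge products gives an isomorphism
\[H^{m-k}(M,\ro_M)\simeq H^k_c(M,\R)^*.\]
It is used in Theorem \ref{thm:measure} as follows. Suppose that $\eta\in\Omega^k_c(M)$ satisfies $\int_M\eta\wedge\alpha=0$ for all closed $\alpha\in\Omega^{m-k}(M,\ro_M)$. Taking $\alpha$ exact shows that $\eta$ is closed, and the isomorphism then shows that $\eta=\dd\beta$ for some $\beta\in\Omega_c^{k-1}(M)$.

\end{document}
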